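\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{On the 2+1-dimensional extended Dym equation: global solution of the
Cauchy problem, uniform bounds and modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The 2+1-dimensional extended Dym equation of Konopelchenko, Rogers and Amster
is known to admit a Lax pair and a formal $\bar\partial$-dressing scheme. Here,
its Cauchy problem is solved on the plane and on the torus. Smooth positive
data of arbitrary size, subject to the constraints attached to the nonlocal
term, generate a unique smooth solution for all time. This solution depends
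continuously on the data and stays between two positive constants determined by
conserved quantities. It is represented parametrically by two wave functions of
the KP-II equation. The same results are obtained for the canonical
2+1-dimensional Dym equation, and they carry over to temporally modulated
versions.
\end{abstract}

\section{Introduction}

The 1+1-dimensional extended Dym equation
\begin{equation}\label{1d}
u_t+2\partial_x(1-\partial_{xx})\,u^{-1/2}=0
\end{equation}
goes back to the work of Camassa and Holm \cite{CH} on shallow water waves.
Schief and Rogers \cite{SR} recovered it from the binormal motion of curves of
constant curvature. Dai and Pavlov \cite{DP} connected it with the canonical Dym
equation by a change of variables.

The Dym equation in 2+1 dimensions is due to Konopelchenko and Dubrovsky
\cite{KD}. Rogers \cite{R87} found a reciprocal transformation which takes it to
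the singularity manifold equation \cite{We} of the Kadomtsev-Petviashvili (KP)
equation. This link extends to the corresponding hierarchies \cite{OR}, which
have recently been put in bilinear form \cite{PZ}. Exact solutions were
constructed by $\bar\partial$-dressing in \cite{DK}, and particular
initial/boundary value problems were treated in \cite{RSV}.

Konopelchenko, Rogers and Amster \cite{KRA} carried the change of variables of
\cite{DP} over to 2+1 dimensions and arrived at
\begin{equation}\label{2d}
u_t+2\partial_x(1-\partial_{xx})\,u^{-1/2}
+6u^2\big[u^{-1}\partial_x^{-1}(u^{1/2})_y\big]_y=0 .
\end{equation}
They gave a Lax pair and a $\bar\partial$-dressing scheme for solutions with a
constant limit at infinity. The scheme is formal, and its phase function is
itself required to satisfy the potential form of \eqref{2d}. Moving boundary
problems for \eqref{2d} and for a modulated Dym equation have since been solved
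by Painlev\'e II reduction \cite{RA,RC}.

These works leave open whether general initial data determine a solution, and
whether that solution can become singular. No well-posedness theorem, even local
in time, appears to be available for \eqref{2d} or for the equation of
\cite{KD}. Both equations are quasilinear and nonlocal, and the reciprocal
transformation breaks down wherever $u$ tends to zero or infinity.

Here, it is proved that such a breakdown never occurs. Both equations are shown
to be globally well-posed for large smooth data, with upper and lower bounds on
$u$ that are uniform in time (Theorem~\ref{main}). The algebraic link with KP is
the classical one of \cite{R87,We,OR}. The analytic input is Bourgain's theorem
on KP-II \cite{Bo}. The closest analytic precedent is the work of Kenig and
Martel \cite{KM}, who transferred that theorem to the modified KP-II equation on
the plane through the Miura map; see also \cite{MT,Po}. In \cite{Po} the Miura
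relation is treated as a forced Burgers equation in $y$, a viewpoint used in
Section~5.

Three further steps are needed for the Dym equations. The time part of the Lax
pair is recast as a well-posed linear evolution. The strong maximum principle,
with $y$ as the parabolic time, then keeps the reciprocal transformation
invertible. Finally, the reflection $y\to-y$ supplies a second KP-II solution,
and the two together yield the uniform bounds.

\section{On the Cauchy Problem: Admissible Data and the Main Result}

Consider the system
\begin{equation}\label{dym}
V_t=V^3(\kappa V_x-V_{xxx})+\frac3V\,(V^2\rho)_y,\qquad
\rho_x=\Big(\frac1V\Big)_y,\qquad \kappa=c^2,\quad c\ge0 .
\end{equation}
For $\kappa=1$ and $u=V^{-2}$ this is \eqref{2d}, while $\kappa=0$ gives the
equation of \cite{KD}. The substitution which relates the two cases does not
preserve periodicity or constant limits, so their Cauchy problems are distinct.

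The variables $(x,y)$ range over the plane $\R^2$ or over a torus
$(\R/\ell_1\Z)\times(\R/\ell_2\Z)$. All functions are real. Let
$H^\infty=\bigcap_mH^m$ and $\cH=\R+H^\infty$. On the torus, both spaces equal
$C^\infty$.

A triple $(V,\rho,R)$ is called \emph{admissible} if
\begin{equation}\label{adm}
V>0,\qquad V-1,\ \rho,\ R\in H^\infty,\qquad
\rho_x=\Big(\frac1V\Big)_y,\qquad R_x=\frac{\rho_y}{V}.
\end{equation}
With such a triple are associated
\begin{equation}\label{U}
Q=\frac12\Big(VV_{xx}-\frac12V_x^2-R\Big)-\frac\kappa4(V^2-1),\qquad
U=Q-\frac{V_y}{V},
\end{equation}
together with
\begin{equation}\label{EP}
E=\iint\Big(Q^2+\frac{V_y^2}{V^2}\Big)\frac{dx\,dy}{V},\qquad
P=\iint\big(\rho^2+V_x^2\big)\frac{dx\,dy}{V}.
\end{equation}
On the torus, the constants of integration are fixed by the further requirements
\begin{equation}\label{norm}
\iint\rho\,dx\,dy=0,\qquad \int_0^{\ell_1}Q\,\frac{dx}{V}=0\quad\text{for all }y .
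\end{equation}
A \emph{solution} on an interval $I\ni0$ is a family of admissible triples with
$(V-1,\rho,R)\in C(I;(H^\infty)^3)$ which satisfies \eqref{dym}.

On the plane, $V$ determines $\rho$ and $R$. If $V-1$ has compact support,
admissibility means that $\int(V^{-1}-1)\,dx=0$ and $\int\rho V^{-1}dx=0$ for
all $y$. For instance, one may take $V=(1+\omega_x)^{-1}$ with any
$\omega\in C_c^\infty$ which is odd in $x$ and has $1+\omega_x>0$. Arbitrary
limits $V\to V_\infty>0$, $\rho\to\rho_\infty$, as in \cite{KRA}, reduce to the
present ones by scaling and a uniform translation in $y$.

On the torus, a smooth $V>0$ belongs to an admissible triple exactly when
\begin{equation}\label{ell}
\ell=\int_0^{\ell_1}\frac{dx}{V}\quad\text{is independent of }y,
\end{equation}
and the triple is then unique. Indeed, \eqref{ell} is the condition for a
periodic $\rho$ to exist. A periodic $R$ exists if and only if
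$\int\rho_yV^{-1}dx=\partial_y\int\rho V^{-1}dx$ vanishes. This fixes the free
function of $y$ in $\rho$ up to a constant, and \eqref{norm} fixes the rest.

\begin{theorem}\label{main}
Let $\kappa\ge0$, and let $(V_0,\rho_0,R_0)$ be admissible on the plane or on a
torus.

\emph{(i)} There is a solution of \eqref{dym} on $I=\R$ with this initial value.
Every solution with the same initial value is a restriction of it. It depends
continuously on the data in $H^\infty$, uniformly on bounded time intervals (on
the torus, among data with the same $\ell$).

\emph{(ii)} The energy $E$ is conserved. So are $\ell$ on the torus and $P$ on
the plane with $\kappa=0$. For all $x,y,t$,
\begin{align}
&V-1-\log V\le\frac{E}{2\sqrt\kappa} &&\text{on the plane, }\kappa>0,\label{b1}\\
&|\log V|\le C\big(\sqrt{E+P}+E+P\big) &&\text{on the plane, }\kappa=0,\label{b2}\\
&\Big|\log\frac{\ell V}{\ell_1}\Big|\le\sqrt{\frac{K\ell E}{2}},\quad
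K=1+\frac{\ell^2}{2\pi^2\ell_2} &&\text{on the torus, }\kappa\ge0,\label{b3}
\end{align}
where $C$ is an absolute constant.
\end{theorem}

In particular, the constant solutions are stable in the uniform norm under
perturbations for which these conserved energies are small. Part (i) is proved
in Sections~3 and~4, and part (ii) in Section~5.

\section{A Reciprocal Transformation: Associated Linear Representation}

In this section a solution of \eqref{dym} on an interval $I$ is taken as given.
The identities obtained here are used in the opposite direction in Section~4.

\subsection{The Reciprocal Variables}

Under \eqref{adm}, the evolution equation in \eqref{dym} is equivalent to
\begin{equation}\label{J}
\Big(\frac1V\Big)_t=J_x,\qquad
J=VV_{xx}-\frac12V_x^2-\frac\kappa2(V^2-3)+3\rho^2-3R .
\end{equation}
On the plane, $\rho(t)-\rho(0)-\int_0^tJ_y\,dt'$ lies in $H^\infty$ and is
independent of $x$. Hence it vanishes, and $\rho_t=J_y$.

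On the torus, $\rho$ is $C^1$ in $t$, because it is recovered from $V$ by
quadratures. The function $\rho_t-J_y$ is independent of $x$ and has zero mean.
It can therefore be removed by adding a periodic function of $(y,t)$ to $R$.
This choice of $R$ is made for now; the second condition in \eqref{norm} is
restored in Section~3.3.

In both cases there is a potential $W$ on $\R^2\times I$ with
\begin{equation}\label{W}
dW=\frac{dx}{V}+\rho\,dy+J\,dt,\qquad W(0,0,0)=0 .
\end{equation}
Introduce $X=W(x,y,t)$, $Y=y$, $\tau=t$, and write the inverse relation as
$x=s(X,Y,\tau)$. Then
\begin{equation}\label{chain}
\partial_X=V\partial_x,\qquad \partial_Y=\partial_y-\rho V\partial_x,\qquad
s_X=V,\qquad s_Y=-\rho V,\qquad s_\tau=-JV .
\end{equation}
In the periodic case, $W$ increases by a constant $\ell$ over an $x$-period, so
$\ell$ is conserved. Its increment over a $y$-period is independent of $x$ and
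vanishes by \eqref{norm}. Thus $(X,Y)$ ranges over
$(\R/\ell\Z)\times(\R/\ell_2\Z)$.

The change of variables and its inverse have bounded derivatives of every
positive order in the space variables, locally uniformly in time. They therefore
preserve the classes $C(I;\cH)$ and $C^1(I;\cH)$. With $s_0=s|_{\tau=0}$, one
has $s_{0X},s_{0Y}\in\cH$ and $s-s_0\in C^1(I;\cH)$.

Now set
\begin{equation}\label{ap}
a=-\frac12(\rho+V_x),\qquad p=a_X+a^2+\frac\kappa4V^2 .
\end{equation}
The relations $V_y=-V^2\rho_x$ and \eqref{U} give
$U+p=\frac12[(V\rho)_x-R]+\frac14(\rho^2+\kappa)$. Substitution in terms of
\eqref{chain} then yields
\begin{align}
&s_Y=V_X+2aV,\label{i1}\\
&a_Y-(U+p)_X=\tfrac12(VR_x-\rho_y),\label{i2}\\
&VJ=4V_{XX}+12aV_X+12(a_X+a^2)V+\kappa V^3+6UV.\label{i3}
\end{align}
These are identities which do not use the equation $R_x=\rho_y/V$. By
\eqref{i2}, that equation is equivalent to $a_Y=(U+p)_X$.

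\subsection{The Lax Operators}

For functions $b,q\in C^1(I;\cH)$, put $D=\partial_X+b$ and
\begin{equation}\label{lax}
\cL[b,q]=\partial_Y+q-D^2,\qquad \cA[b]=\partial_\tau+4D^3+6UD+3U_X .
\end{equation}
A change of gauge acts on these operators by
\begin{equation}\label{gauge}
\cL[b,q]\,e^\Gamma=e^\Gamma\cL[b+\Gamma_X,q+\Gamma_Y],\qquad
\cA[b]\,e^\Gamma=e^\Gamma\big(\cA[b+\Gamma_X]+\Gamma_\tau\big).
\end{equation}
Suppose that $b_Y=(U+q)_X$. Then $[\partial_Y+q,D]=U_X$, whence
\begin{align*}
[\partial_Y+q,\cA]&=12U_XD^2+(12U_{XX}+6U_Y)D+4U_{XXX}+6UU_X+3U_{XY}-q_\tau,\\
[D^2,\cA]&=12U_XD^2+(12U_{XX}-2b_\tau)D+3U_{XXX}-b_{X\tau}.
\end{align*}
On subtraction,
\begin{equation}\label{comm}
[\cL,\cA]=2(b_\tau+3U_Y)D+(b_\tau+3U_Y)_X+U_{XXX}+6UU_X-q_\tau .
\end{equation}

Next, let $g$ be any solution of $g''=\kappa g/4$. For arbitrary functions
$s,a,p,U$, with $V=s_X$, direct differentiation gives
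\begin{align}
\cL[a,p]\,g(s)&=(s_Y-V_X-2aV)\,g'(s)
+\Big(p-a_X-a^2-\frac\kappa4V^2\Big)g(s),\label{Lg}\\
\cA[a]\,g(s)&=\big(s_\tau+4V_{XX}+12aV_X+12(a_X+a^2)V+\kappa V^3+6UV\big)g'(s)
-G\,g(s),\label{Ag}
\end{align}
where
\begin{equation}\label{G}
-G=4(a_{XX}+3aa_X+a^3)+3\kappa(VV_X+aV^2)+6Ua+3U_X .
\end{equation}

\subsection{Reduction to KP-II}

For the given solution, \eqref{chain}--\eqref{i3} show that $\cL[a,p]$ and
$\cA[a]+G$ annihilate $g(s)$ for every $g$. So does their commutator. Since
$[\cL,G]=G_Y-2G_XD-G_{XX}$, formula \eqref{comm} shows that this commutator is
of first order in $\partial_X$ and contains no other derivative. It annihilates
two functions whose Wronskian is a nonzero multiple of $V$, and so it vanishes.
Accordingly,
\begin{equation}\label{at}
a_\tau=G_X-3U_Y,\qquad p_\tau=G_Y+U_{XXX}+6UU_X .
\end{equation}
Put $\Gamma=\int_0^\tau G\,d\tau'$, $b=a-\Gamma_X$ and $q=p-\Gamma_Y$. Then
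\begin{equation}\label{bq}
b_\tau=-3U_Y,\qquad q_\tau=U_{XXX}+6UU_X,\qquad b_Y=(U+q)_X .
\end{equation}
Elimination of $b$ and $q$ produces the KP-II equation
\begin{equation}\label{kp}
(U_\tau+U_{XXX}+6UU_X)_X+3U_{YY}=0 .
\end{equation}
Moreover, by \eqref{gauge}, the functions $f=e^\Gamma g(s)$ satisfy
\begin{equation}\label{lin}
\cL[b,q]f=0,\qquad \cA[b]f=0,\qquad f|_{\tau=0}=g(s_0).
\end{equation}

On the torus, $\int b\,dX$ is independent of $Y$ by \eqref{bq}. Hence so is its
time derivative $-3\partial_Y\int U\,dX$, which then vanishes by periodicity in
$Y$. A function of $t$ may still be added to $R$, and it can be chosen so that
$\int U\,dX=0$. Since $\int V_yV^{-2}dx=0$, this is the second condition in
\eqref{norm}. The preceding formulae therefore hold for the normalised $R$.

\section{The Solution Procedure}

\subsection{Auxiliary Results}

The following result is quoted.

\medskip\noindent
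\textbf{Theorem} (Bourgain \cite{Bo}). \emph{Let $U_0\in H^\infty$ on the plane
or on a rectangular torus, with $\int U_0\,dX=0$ for all $Y$ in the latter case.
Then \eqref{kp} has a solution $U\in C(\R;H^\infty)$ with $U(0)=U_0$. The $L^2$
norm and the mean condition are conserved, and $U$ depends continuously on
$U_0$, uniformly on bounded time intervals.}

\medskip\noindent
For the plane see also \cite[Theorem 1.2]{MST}. That the periodic theory does
not depend on the periods is recorded in \cite[Section 1]{HST}. The solution is
unique in $C(I;H^\infty)$, under the mean condition on the torus. Indeed, any
two solutions satisfy Duhamel's formula, so their difference $Z$ obeys
$\frac{d}{d\tau}\|Z\|_{L^2}^2=-3\iint(U_1+U_2)_XZ^2$.

Two elementary facts are also required.

\begin{lemma}\label{airy}
Let $\alpha,\beta,\gamma,F\in C(I;\cH)$. For each initial value in $\cH$,
prescribed at any time in $I$, the equation
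\[
n_\tau+4n_{XXX}+\alpha n_X+\beta n_Y+\gamma n=F
\]
has a unique solution $n\in C^1(I;\cH)$. It depends continuously on the
coefficients and the data.
\end{lemma}

\begin{proof}
On the plane, the limit of $n$ at infinity solves a linear ordinary differential
equation. Subtracting it reduces the problem to data and forcing in $H^\infty$.
The operator $\partial_X^3$ is skew, and the real first-order terms may be
integrated by parts. Thus, for every $m$,
\[
\Big|\frac{d}{d\tau}\|n\|_{H^m}\Big|\le C_m\|n\|_{H^m}+\|F\|_{H^m},
\]
where $C_m$ depends only on the $W^{m+1,\infty}$ norms of the coefficients. The
same estimate holds uniformly for the Friedrichs regularisation of the equation,
which gives existence. Applied to differences, it gives uniqueness and
continuity.
\end{proof}

\begin{lemma}\label{pos}
Let $n\in C(I;\cH)$ satisfy, at each time, an equation
$n_Y=n_{XX}+\alpha n_X+\gamma n$ with $\alpha,\gamma\in\cH$. Assume for each
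$\tau$ that $n(\tau)$ has a positive limit at infinity (plane), or that
$n(\tau)\not\equiv0$ (torus). If $n(0)>0$, then $\inf n(\tau)>0$ for all
$\tau\in I$.
\end{lemma}

\begin{proof}
The set of times at which $\inf n>0$ is open and contains $0$. At a limit point
of this set, $n\ge0$. If $n$ vanished at $(X_0,Y_0)$, the strong maximum
principle \cite{Ni} would force $n\equiv0$ for $Y\le Y_0$, contrary to the
assumption. So $n>0$, and then $\inf n>0$. The set is therefore closed as well.
\end{proof}

\subsection{Positive Wave Functions}

The operator $\cA[b]$ contains the term $12b\,\partial_X^2$, which acts as a
backward diffusion in one or other direction of time. The equation $\cA f=0$ is
thus not well-posed by itself. This term is cancelled in the combination
\begin{equation}\label{B}
\cB=\cA+12b\,\cL=\partial_\tau+4\partial_X^3+12b\,\partial_Y
+(12b_X-12b^2+6U)\partial_X+\gamma,\qquad\gamma\in C(I;\cH),
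\end{equation}
to which Lemma~\ref{airy} applies.

\begin{lemma}\label{wave}
Let $U\in C(\R;H^\infty)$ and $b,q\in C^1(\R;\cH)$ satisfy \eqref{bq}, and
suppose that $\cL1=0$ at $\tau=0$. Let $\varphi$ be the solution of
$\cB\varphi=0$, $\varphi(0)=1$. Then $\cL\varphi=\cA\varphi=0$, $\varphi>0$ and
$\log\varphi\in C^1(\R;\cH)$.
\end{lemma}

\begin{proof}
By \eqref{comm} and \eqref{bq}, the operators $\cL$ and $\cA$ commute. Hence
\begin{equation}\label{inter}
\cL\cB=\big(\cB+12[\cL,b]\big)\cL,\qquad [\cL,b]=b_Y-2b_XD-b_{XX}.
\end{equation}
The function $\cL\varphi\in C^1(\R;\cH)$ thus solves a homogeneous equation of
the type in Lemma~\ref{airy}, with zero initial value. So $\cL\varphi=0$, and
then $\cA\varphi=0$.

On the plane, the limit of $\varphi$ at infinity solves a homogeneous linear
ordinary differential equation with initial value $1$, so it is positive. On the
torus, $\varphi(\tau)\not\equiv0$ by the uniqueness in Lemma~\ref{airy}.
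Lemma~\ref{pos}, applied to $\cL\varphi=0$, completes the proof.
\end{proof}

\subsection{Construction of the Solution}

Let admissible data be given. They determine $s_0,U_0,a_0,p_0$ by \eqref{U},
\eqref{W} and \eqref{ap} at $t=0$. Let $U$ be the global solution of \eqref{kp}
with initial value $U_0$, and define
\begin{equation}\label{bqdef}
b=a_0-3\int_0^\tau U_Y\,d\tau',\qquad
q=p_0+\int_0^\tau(U_{XXX}+6UU_X)\,d\tau' .
\end{equation}
The quantity $b_Y-(U+q)_X$ is constant in time by \eqref{kp}, and it vanishes
initially by \eqref{i2}. So \eqref{bq} holds. Also $\cL[b,q]\,g(s_0)=0$ at
$\tau=0$, by \eqref{Lg}.

\medskip\noindent
\emph{The case $\kappa>0$.} The pairs $b_\pm=b\pm\frac c2s_{0X}$,
$q_\pm=q\pm\frac c2s_{0Y}$ again satisfy \eqref{bq}. By \eqref{gauge},
$\cL[b_\pm,q_\pm]1=0$ at $\tau=0$. Let $\varphi_\pm$ be the corresponding
positive functions of Lemma~\ref{wave}, and set
\begin{equation}\label{s1}
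s=s_0+\frac1c\log\frac{\varphi_+}{\varphi_-},\qquad
\Gamma=\frac12\log(\varphi_+\varphi_-).
\end{equation}
Then $e^\Gamma e^{\pm cs/2}=e^{\pm cs_0/2}\varphi_\pm$, and these two functions
solve \eqref{lin}.

\medskip\noindent
\emph{The case $\kappa=0$.} Let $\varphi$ be the function of Lemma~\ref{wave}
for the pair $b,q$. The commutators $[\cB,s_0]$ and $[\cL,s_0]$ involve only
derivatives of $s_0$, so their coefficients lie in $\cH$. Lemma~\ref{airy}
provides $\eta\in C^1(\R;\cH)$ with
\[
\cB\eta=-[\cB,s_0]\varphi,\qquad\eta(0)=0 .
\]
The function $f=s_0\varphi+\eta$ then satisfies $\cB f=0$. Furthermore
$\cL f=[\cL,s_0]\varphi+\cL\eta$ lies in $C^1(\R;\cH)$ and vanishes initially.
By \eqref{inter}, it follows that $\cL f=\cA f=0$. Set
\begin{equation}\label{s2}
s=s_0+\frac\eta\varphi,\qquad \Gamma=\log\varphi .
\end{equation}
Then $e^\Gamma=\varphi$ and $e^\Gamma s=f$ solve \eqref{lin}.

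\medskip
In both cases, $s-s_0$ and $\Gamma$ lie in $C^1(\R;\cH)$, and $e^\Gamma g(s)$
solves \eqref{lin} for every $g$. Put $V=s_X$, $a=b+\Gamma_X$ and
$p=q+\Gamma_Y$. At any point, the values of $g$ and $g'$ can be prescribed
independently. By \eqref{gauge}, both coefficients in \eqref{Lg} therefore
vanish, as does the coefficient of $g'$ in \eqref{Ag}. In particular \eqref{i1}
holds, and its derivative is
\begin{equation}\label{FP}
V_Y=(V_X+2aV)_X .
\end{equation}
On the plane $V-1\in H^\infty$, while on the torus $\int V\,dX=\ell_1$.
Lemma~\ref{pos} now gives $\inf V(\tau)>0$ for every $\tau$.

The relation $x=s(X,Y,\tau)$ can consequently be inverted at all times, say as
$X=W(x,y,t)$. The solution is given parametrically by
\begin{equation}\label{sol}
x=s(X,Y,\tau),\qquad y=Y,\qquad t=\tau,\qquad V=s_X,\qquad\rho=-\frac{s_Y}{s_X},
\end{equation}
with $R$ defined from $U$ through \eqref{U}.

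To verify this, note first that $(V-1,\rho,R)\in C(\R;(H^\infty)^3)$ and that
the initial values are the prescribed ones. Since $W_x=1/V$ and $W_y=\rho$, one
has $\rho_x=(1/V)_y$. The vanishing of the coefficients in \eqref{Lg} says that
$a$ and $p$ are given by \eqref{ap}. Next, $a_Y-(U+p)_X=b_Y-(U+q)_X=0$, so that
\eqref{i2} gives $R_x=\rho_y/V$. The vanishing of the coefficient of $g'$ in
\eqref{Ag}, together with \eqref{i3}, gives $s_\tau=-JV$. Thus $W_t=J$, and
\eqref{J} follows. On the torus, $W$ is periodic in $y$ and $\int U\,dX=0$, so
\eqref{norm} holds. Global existence is established.

\subsection{Uniqueness and Continuous Dependence}

Take any solution with the given data. By Section~3.3, its field $U$ solves
\eqref{kp}, so it is the one used above. By \eqref{bq}, its functions $b,q$ are
those in \eqref{bqdef}.

If $\kappa>0$, then \eqref{lin} shows that the functions
$e^{\Gamma\pm c(s-s_0)/2}\in C^1(I;\cH)$ solve the same initial value problems
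as $\varphi_\pm$. If $\kappa=0$, the functions $e^\Gamma$ and $e^\Gamma(s-s_0)$
solve the same problems as $\varphi$ and $\eta$. Lemma~\ref{airy} identifies
these functions. Hence $s$ is given by \eqref{s1} or \eqref{s2}, and the
solution is \eqref{sol}.

The construction consists of the KP-II flow, linear problems covered by
Lemma~\ref{airy}, smooth algebraic operations and two changes of variables. For
a convergent sequence of data, the changes of variables converge locally in
$C^\infty$, with uniform bounds on their derivatives and on those of their
inverses. Composition is continuous in $H^\infty$ under such convergence, as is
seen by approximation with compactly supported functions. Every step is
therefore continuous, and Theorem~\ref{main}(i) is proved.

\section{Uniform Bounds}

\subsection{An Estimate on Each Line}

By \eqref{i2} and \eqref{FP}, each of the functions $v=a\pm cV/2$ satisfies the
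forced Burgers equation
\begin{equation}\label{burg}
v_Y=(v_X+v^2+U)_X .
\end{equation}
Let a bar denote the limit at infinity on the plane, and the mean in $X$ on the
torus. In either case $\bar v$ is independent of $Y$. At a fixed time,
$N(Y)=\int(v-\bar v)^2dX$ obeys
\begin{equation}\label{N}
N'=-2\int v_X^2\,dX-2\int Uv_X\,dX\le\frac12\int U^2\,dX .
\end{equation}
Write $\|\cdot\|$ for the norm in $L^2(dX\,dY)$. On the plane, $N\to0$ as
$Y\to-\infty$, so that $N\le\frac12\|U\|^2$. On the torus, integration of the
equality in \eqref{N} over a period gives $\|v_X\|\le\|U\|$. Poincar\'e's
inequality then yields $\min N\le\ell^2\|U\|^2/(4\pi^2\ell_2)$, and \eqref{N}
may be integrated forward from the minimum.

Thus $N\le\frac K2\|U\|^2$ in both cases, with $K=1$ on the plane. Since
$V_x=(\log V)_X$ has $\overline{V_x}=0$, addition of the estimates for the two
signs gives
\begin{equation}\label{half}
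\int\big[(\rho-\bar\rho+V_x)^2+\kappa(V-\bar V)^2\big]dX\le2K\|U\|^2 .
\end{equation}

The reflection $(V,\rho,R)(x,y,t)\mapsto(V,-\rho,R)(x,-y,t)$ takes solutions to
solutions. It replaces $U=Q-V_y/V$ by $\tilde U=Q+V_y/V$, evaluated at $-y$.
Both $\|U\|$ and $\|\tilde U\|$ are therefore conserved, and so is
\[
E=\tfrac12\big(\|U\|^2+\|\tilde U\|^2\big).
\]
Averaging \eqref{half} with its reflected form removes the cross term. Hence,
for all $Y$ and $\tau$,
\begin{equation}\label{line}
\int\big[(\rho-\bar\rho)^2+V_x^2+\kappa(V-\bar V)^2\big]dX\le2KE .
\end{equation}

\subsection{The Pointwise Bounds}

On the plane with $\kappa>0$, the function $\Phi=V-1-\log V$ vanishes at
infinity and has $\Phi_X=(V-1)V_x$. Therefore
\[
2\Phi\le\int|V-1|\,|V_x|\,dX
\le\frac1{2c}\int\big[\kappa(V-1)^2+V_x^2\big]dX\le\frac Ec,
\]
which is \eqref{b1}.

On the torus, $V$ attains its mean $\bar V=\ell_1/\ell$ on each line
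$Y=\mathrm{const}$. So
\[
\big|\log(V/\bar V)\big|\le\frac12\int|V_x|\,dX\le\frac12\sqrt{2K\ell E},
\]
which is \eqref{b3}.

There remains the plane with $\kappa=0$. Here $v=a$, and \eqref{G}, \eqref{at}
and \eqref{burg} give
\[
\frac12\frac{d}{d\tau}\|a\|^2=\iint(3Ua_Y-Ga_X)=12\iint aa_X(a_X+U)
=-6\iint a^2a_Y=0 .
\]
The same holds for the reflected solution, and the sum of the two conserved
quantities is $P/2$. So $P$ is conserved.

By \eqref{FP}, the function $h=\log V$ satisfies $h_Y-h_{XX}=2a_X-\rho V_x$ and
vanishes at infinity. Duhamel's formula in $Y$ and the standard heat kernel
bounds yield
\[
|h(X,Y)|\le C\int_0^\infty\Big(r^{-3/4}\|a(\cdot,Y-r)\|_{L^2_X}
+r^{-1/2}\|(\rho V_x)(\cdot,Y-r)\|_{L^1_X}\Big)dr .
\]
By \eqref{line}, the range $r<1$ contributes at most $C(\sqrt E+E)$. The range
$r>1$ contributes at most $C(\sqrt P+P)$, by the Cauchy-Schwarz inequality and
the bounds $\|a\|^2\le P/2$, $\iint|\rho V_x|\,dX\,dY\le P/2$. This proves
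\eqref{b2} and completes the proof of Theorem~\ref{main}.

\section{Modulation}

Let $\sigma(t^*)$ be smooth and positive on $\R$. The temporal involution used
in \cite{KRA} may be written as $dt=\sigma^{-2}dt^*$, $u^*=\sigma u$. It takes
\eqref{2d} to
\begin{equation}\label{mod}
\Big(\frac{u^*}{\sigma}\Big)_{t^*}
+2\sigma^{-3/2}\partial_x(1-\partial_{xx})\,u^{*-1/2}
+6\sigma^{-7/2}u^{*2}\big[u^{*-1}\partial_x^{-1}(u^{*1/2})_y\big]_y=0 .
\end{equation}
The last exponent, printed as $-5/2$ in \cite{KRA}, is $-7/2$ because the
nonlocal term is homogeneous of degree $3/2$ in $u$.

The transformation is invertible, and Theorem~\ref{main} holds on every time
interval. Consequently, whenever $(u^*/\sigma)^{-1/2}$ is initially admissible,
\eqref{mod} has a unique solution in the corresponding class for all
$t^*\in\R$. The function $V=(u^*/\sigma)^{-1/2}$ obeys \eqref{b1} or \eqref{b3}
with $\kappa=1$, whatever the modulation.

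This covers, in particular, the Ermakov modulations
\[
\sigma=(c_1\Omega_1^2+2c_2\Omega_1\Omega_2+c_3\Omega_2^2)^{1/2},\qquad
c_1>0,\quad c_1c_3>c_2^2,
\]
where $\Omega_1,\Omega_2$ are independent solutions of
$\Omega_{t^*t^*}+w(t^*)\Omega=0$ with $w$ smooth. Such solutions have no common
zero, so $\sigma$ is positive for all time.

\end{document}
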